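\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Ann}{Ann}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Gorenstein algebras with continuous symmetries]{The strong Lefschetz property for Gorenstein algebras with continuous symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic zero, an Artinian Gorenstein algebra of codimension three has the strong Lefschetz property whenever it has infinitely many graded automorphisms modulo scalars. In arbitrary codimension we classify the torus actions that force the strong Lefschetz property, leaving aside only the one that amounts to ternary forms without any symmetry. In particular, all forms whose exponent vectors lie on a line of direction $v$ give algebras with this property if and only if $v$ has exactly one positive or exactly one negative entry. This applies to binomial dual generators in any number of variables. The main tool is a decomposition of the algebra by orthogonal polynomials.
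\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $A$ be a standard graded Artinian algebra over a field of characteristic zero. One says that $A$ has the \emph{strong Lefschetz property} if, for some linear form $\ell$, all the maps $\times \ell^k : [A]_i \to [A]_{i+k}$ have maximal rank. Requiring this only for $k = 1$ gives the \emph{weak Lefschetz property}. If $A$ is Gorenstein, then it is determined by a single form $F$, its Macaulay dual generator, and the strong Lefschetz property says that none of the higher Hessians of $F$ vanishes identically \cite{MW}. Both properties hold in codimension two \cite{HMNW}, and both can fail in codimension four \cite{Ik}.

Two long-standing problems ask whether Gorenstein algebras of codimension three have the Lefschetz properties, and which Gorenstein algebras of higher codimension have them (see \cite[Questions 3.4 and 3.5]{MN} and \cite[Open Problems (3) and (4)]{ADF}). In codimension three, the weak Lefschetz property is known if the socle degree is at most six \cite{BMMNZ}, and the strong one is known if the Hilbert function is bounded by six \cite{AAISY}. For algebras of unbounded size, attention has turned to special families. Guerrieri \cite{Gu} and Mir\'o-Roig and Tran \cite{MT1, MT2} obtained the weak Lefschetz property, for certain values of the parameters, in a family coming from numerical semigroups. Altafi, Dinu, Faridi, Masuti, Mir\'o-Roig, Seceleanu, and Villamizar \cite{ADF} proved the strong Lefschetz property when $F$ is a binomial in three variables.

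The algebras in these two families have one feature in common: they admit a one-parameter group of automorphisms besides the scalars. We prove that this alone suffices. Every Gorenstein algebra of codimension three with infinitely many graded automorphisms modulo scalars has the strong Lefschetz property (see Theorem~\ref{thm:codim-three}). There is no restriction on the socle degree, on the number of terms of $F$, or on its coefficients, and the group may be unipotent.

In higher codimension, even the largest torus that allows more than monomials need not be enough. Such a torus corresponds to forms whose exponent vectors lie on a line. We show that a direction $v$ forces the strong Lefschetz property if and only if $v$ has exactly one positive or exactly one negative entry, and that no smaller torus involving four or more variables does so (see Theorem~\ref{thm:tori}). For binomials $F = g(m_1 - m_2)$, deciding the Lefschetz properties is posed as an open problem in \cite[Section 4]{ADM}. We obtain the strong Lefschetz property in every codimension and for every monomial $g$ if $m_1$ or $m_2$ is a power of a variable. For all other pairs $(m_1, m_2)$, apart from one family in four variables, we find monomials $g$ for which even the weak Lefschetz property fails (see Corollary~\ref{cor:binomial}).

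We do not solve the two general problems. In particular, we do not decide the case of an arbitrary ternary form with finitely many symmetries, and for the pairs $(m_1, m_2)$ that allow failure we do not determine all the monomials $g$ that produce it.

We proceed as follows. Section~\ref{sec:lef} fixes notation and collects some general facts. In Section~\ref{sec:hankel}, we consider forms whose duality pairing, taken over a polynomial ring with one variable less, is given by a Hankel matrix. Orthogonal polynomials split this matrix into blocks, and the resulting pieces of the algebra are all symmetric about the same degree. This is the source of our positive results. Section~\ref{sec:three} treats codimension three. In Section~\ref{sec:tori}, we construct algebras without the Lefschetz properties and derive the classification.

\section{The Lefschetz properties} \label{sec:lef}

In all that follows, $K$ is an algebraically closed field of characteristic zero. The ring $R = K[x_1, \ldots, x_n]$ acts on $K[X_1, \ldots, X_n]$ by differentiation, and we write $f \circ F$ for this action. For a form $F \neq 0$ of degree $d$, the algebra $A_F = R/\Ann F$ is Artinian and Gorenstein with socle degree $d$. Every standard graded Artinian Gorenstein quotient of $R$ arises in this way, from a form that is unique up to a scalar. Its \emph{codimension} is $\dim_K [A_F]_1$, and we denote its Hilbert function by $h_F$. For the zero form we set $A_F = 0$.

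Define a linear functional on $R$ by $\varphi_F(f) = (f \circ F)(0)$. Then
\begin{equation} \label{eq:ann}
    \Ann F = \{ f \in R \mid \varphi_F(fg) = 0 \text{ for all } g \in R \}.
\end{equation}
Hence $h_F(i)$ is the rank of the pairing $(f,g) \mapsto \varphi_F(fg)$ on $[R]_i \times [R]_{d-i}$. For $i \le d/2$, the rank of $\times \ell^{d-2i} : [A_F]_i \to [A_F]_{d-i}$ is the rank of the bilinear form
\begin{equation} \label{eq:hess}
    [R]_i \times [R]_i \to K, \qquad (f,g) \mapsto \varphi_F(\ell^{d-2i} f g).
\end{equation}

\begin{definition}
Let $M$ be a finite-dimensional graded vector space. An endomorphism $\psi$ of degree one is a \emph{Lefschetz operator of weight $d$} if $\psi^{d-2i} : [M]_i \to [M]_{d-i}$ is bijective for every integer $i \le d/2$.
\end{definition}

Since $h_F$ is symmetric, $A_F$ has the strong Lefschetz property if and only if multiplication by some linear form is a Lefschetz operator of weight $d$. The linear forms that work constitute a Zariski open set. We need the following known results.

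\begin{proposition} \label{pro:known}
\
\begin{enumerate}
    \item[(i)] If $\psi$ and $\psi'$ are Lefschetz operators of weights $d$ and $d'$ on $M$ and $M'$, then $\psi \otimes 1 + 1 \otimes \psi'$ is a Lefschetz operator of weight $d + d'$ on $M \otimes_K M'$.
    \item[(ii)] If $F$ is a monomial, then $A_F$ has the strong Lefschetz property.
    \item[(iii)] If $F$ is a binary form, then $A_F$ has the strong Lefschetz property.
\end{enumerate}
\end{proposition}

Part (i) is the Clebsch--Gordan rule for $\mathfrak{sl}_2$ (see \cite{Wa} or \cite[Theorem 3.34]{HMMNWW}). Part (ii) is due to Stanley \cite{St} and Watanabe \cite{Wa}, and (iii) is contained in \cite[Proposition 4.4]{HMNW}.

The next two observations allow us to argue by degeneration.

\begin{lemma} \label{lem:filtration}
Let $\psi_t$ be a family of endomorphisms of degree one of $M$ that depends polynomially on $t \in K$. Suppose $M$ has a finite filtration by $\psi_0$-stable graded subspaces such that $\psi_0$ induces a Lefschetz operator of the same weight $d$ on each successive quotient. Then $\psi_t$ is a Lefschetz operator of weight $d$ for all but finitely many $t$.
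\end{lemma}

\begin{proof}
The map $\psi_0^{d-2i} : [M]_i \to [M]_{d-i}$ respects the filtration and is bijective on the successive quotients. So it is bijective, and the determinant of $\psi_t^{d-2i} : [M]_i \to [M]_{d-i}$ is a non-zero polynomial in $t$. Only finitely many degrees $i$ matter.
\end{proof}

\begin{lemma} \label{lem:semicont}
Let $F_t$ be a family of non-zero forms of degree $d$ that depends polynomially on $t \in K$. Suppose $A_{F_0}$ has the strong Lefschetz property and $h_{F_t}(i) \le h_{F_0}(i)$ for all $t$ and all $i \le d/2$. Then $A_{F_t}$ has the strong Lefschetz property for all but finitely many $t$.
\end{lemma}

\begin{proof}
Choose $\ell$ such that, for $F_0$ and each $i \le d/2$, the form \eqref{eq:hess} has rank $h_{F_0}(i)$. For all but finitely many $t$, the corresponding form for $F_t$ has rank at least $h_{F_0}(i) \ge h_{F_t}(i)$. Thus $\times \ell^{d-2i}$ is injective on $[A_{F_t}]_i$, and so it is bijective.
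\end{proof}

Failure of the weak Lefschetz property will be detected in a quotient.

\begin{lemma} \label{lem:quotient}
Let $F$ be a form of degree $2i+1$, and let $B$ be a graded quotient of $A_F$. If $\dim_K [B]_i < \dim_K [B]_{i+1}$, then $A_F$ does not have the weak Lefschetz property.
\end{lemma}

\begin{proof}
We have $h_F(i) = h_F(i+1)$. Hence a map $\times \ell : [A_F]_i \to [A_F]_{i+1}$ of maximal rank is surjective, and it induces a surjection $[B]_i \to [B]_{i+1}$.
\end{proof}

\section{Hankel decompositions} \label{sec:hankel}

This section contains our method for establishing the strong Lefschetz property. We begin with a statement about polynomials in one variable.

\subsection{Orthogonal polynomials}

Let $\mu_0, \mu_1, \ldots$ be elements of $K$, not all zero, of which only finitely many are non-zero. Define a linear map $L : K[z] \to K$ by $L(z^i) = \mu_i$. On the polynomials of degree less than $\nu$, the bilinear form $(f,g) \mapsto L(fg)$ has the Hankel matrix
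\[
    H_\nu = (\mu_{i+j})_{0 \le i, j < \nu}.
\]
If $\mu_M$ is the last non-zero term, then $H_{M+1}$ is invertible and $H_\nu$ is singular for $\nu > M+1$. Let
\[
    0 = \nu_0 < \nu_1 < \cdots < \nu_m = M+1
\]
be the integers $\nu$ for which $H_\nu$ is invertible, where $H_0$ counts as invertible. For $0 \le k < m$, set $I_k = \{\nu_k, \ldots, \nu_{k+1} - 1\}$.

The following block structure is classical (see, e.g., \cite{GL}). We include the short proof.

\begin{lemma} \label{lem:orth}
There are monic polynomials $e_0, e_1, \ldots \in K[z]$ with $\deg e_i = i$ and the following properties:
\begin{enumerate}
    \item[(i)] $L(e_i e_j) = 0$ unless $i$ and $j$ belong to the same set $I_k$.
    \item[(ii)] If $i, j \in I_k$, then $L(e_i e_j) = 0$ for $i + j < \nu_k + \nu_{k+1} - 1$, and $L(e_i e_j) \neq 0$ for $i + j = \nu_k + \nu_{k+1} - 1$.
    \item[(iii)] If all the indices of non-zero terms of $\mu$ are congruent modulo $\delta$, then $e_i$ involves only powers $z^j$ with $j \equiv i \pmod \delta$.
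\end{enumerate}
\end{lemma}

\begin{proof}
For $i \ge \nu_m$ take $e_i = z^i$, which is orthogonal to every polynomial. Now fix $k < m$. Since $H_{\nu_k}$ is invertible, there is a unique monic polynomial $p$ of degree $\nu_k$ with $L(z^j p) = 0$ for all $j < \nu_k$. Since $H_{\nu_{k+1}}$ is invertible, there is a least integer $\eta$ with $L(z^\eta p) \neq 0$, and $\eta \ge \nu_k$. For $\nu_k \le i \le \eta$, set $e_i = z^{i - \nu_k} p$. If $g$ has degree $j$, then
\begin{equation} \label{eq:orth}
    L(e_i g) = 0 \ \text{ for } i + j < \nu_k + \eta, \qquad L(e_i g) \neq 0 \ \text{ for } i + j = \nu_k + \eta.
\end{equation}
In particular, these polynomials $e_i$ are orthogonal to all polynomials of degree less than $\nu_k$. Their own Gram matrix is anti-triangular with non-zero entries on the anti-diagonal. Therefore $H_{\eta+1}$ is invertible. On the other hand, if $\nu_k < \nu \le \eta$, then $p$ gives a vector in the kernel of $H_\nu$. It follows that $\nu_{k+1} = \eta + 1$, and \eqref{eq:orth} yields (i) and (ii).

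For (iii), split $p$ into parts according to the residues of the exponents modulo $\delta$. For each $j$, the functional $f \mapsto L(z^j f)$ is non-zero on at most one of these parts. Hence each part is orthogonal to the polynomials of degree less than $\nu_k$. By uniqueness, $p$ equals the part that contains $z^{\nu_k}$.
\end{proof}

\subsection{A structure theorem}

Write $R = S[z]$ with $S = K[x_1, \ldots, x_{n-1}]$, and let $Z$ be the variable dual to $z$. Fix a form $G \in K[X_1, \ldots, X_{n-1}]$ of degree $e$, an element $w \in [S]_\delta$ with $\delta \ge 1$, and an integer $\rho \ge 0$. We consider non-zero forms
\begin{equation} \label{eq:F}
    F = \sum_{j \ge 0} c_j \, (w^j \circ G) \, Z^{\rho + j \delta},
\end{equation}
where the scalars $c_j$ are arbitrary and almost all zero. The degree of $F$ is $d = e + \rho$. For $s \ge 0$, put
\[
    B_s = S/\Ann(w^s \circ G).
\]
This algebra is either zero or Gorenstein with socle degree $e - s\delta$. Finally, set $\mu_{\rho + j\delta} = (\rho + j \delta)! \, c_j$ for $j \ge 0$, and set $\mu_i = 0$ for all other $i$. Let $\nu_k$ and $I_k$ be attached to this sequence as above, and define
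\[
    s_k = \frac{\nu_k + \nu_{k+1} - 1 - \rho}{\delta} \qquad (0 \le k < m).
\]

\begin{theorem} \label{thm:hankel}
Let $F$ be as in \eqref{eq:F}. Then:
\begin{enumerate}
    \item[(i)] The numbers $s_0 < \cdots < s_{m-1}$ are non-negative integers, and there is an isomorphism of graded $S$-modules
    \[
        A_F \cong \bigoplus_{k=0}^{m-1} \, \bigoplus_{i \in I_k} B_{s_k}(-i).
    \]
    \item[(ii)] If each non-zero algebra $B_{s_k}$ has the strong Lefschetz property, then so does $A_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda : R \to S$ be the $S$-linear map with $\Lambda(z^i) = \mu_i w^{(i - \rho)/\delta}$. Here and below, such a term is understood to be zero if its coefficient is zero. By the definition of $F$, we have $\varphi_F = \varphi_G \circ \Lambda$.

Write the polynomials of Lemma~\ref{lem:orth} as $e_i = \sum_j e_{ij} z^j$. By part (iii) of that lemma, we may homogenize them to
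\[
    E_i = \sum_j e_{ij} \, w^{(i-j)/\delta} z^j \in [R]_i.
\]
Since $E_i$ is monic of degree $i$ in $z$, these elements form a basis of $R$ over $S$. A term $w^{(i+j-l)/\delta} z^l$ of the product $E_i E_j$ is mapped by $\Lambda$ to $\mu_l w^{(i+j-\rho)/\delta}$. Therefore
\begin{equation} \label{eq:gram}
    \Lambda(E_i E_j) = L(e_i e_j) \, w^{(i + j - \rho)/\delta},
\end{equation}
and the exponent is a non-negative integer whenever $L(e_i e_j) \neq 0$. By Lemma~\ref{lem:orth}(ii), this shows that each $s_k$ is a non-negative integer. The $s_k$ increase because the $\nu_k$ do.

By \eqref{eq:gram} and Lemma~\ref{lem:orth}, the matrix $(\Lambda(E_i E_j))$ is block diagonal. Its rows with $i \ge \nu_m$ are zero. The block indexed by $I_k$ has the form $w^{s_k} U_k$, where $U_k$ is an anti-triangular matrix over $S$ with non-zero constants on the anti-diagonal. Thus $U_k$ is invertible over $S$.

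Now let $f = \sum f_i E_i$ with $f_i \in S$. According to \eqref{eq:ann}, $f$ annihilates $F$ if and only if $\varphi_G(g \, \Lambda(f E_j)) = 0$ for all $j$ and all $g \in S$. This means that, for each $k$, the entries of the vector $U_k \cdot (f_i)_{i \in I_k}$ annihilate $w^{s_k} \circ G$. As $U_k$ is invertible, it is equivalent to say that $f_i \in \Ann(w^{s_k} \circ G)$ for all $i \in I_k$. We conclude that
\begin{equation} \label{eq:decomp}
    A_F = \bigoplus_{k=0}^{m-1} \, \bigoplus_{i \in I_k} B_{s_k} E_i,
\end{equation}
which proves (i).

For (ii), choose $y \in [S]_1$ that acts as a Lefschetz operator of weight $e - s_k \delta$ on $B_{s_k}$ for every $k$. Write
\[
    z E_i = E_{i+1} + \sum_{j \le i} u_{ij} E_j, \qquad u_{ij} \in S.
\]
For $t \neq 0$, let $D_t$ be the automorphism of the vector space $A_F$ that multiplies the summand of \eqref{eq:decomp} with index $i$ by $t^i$. Conjugating multiplication by $y + tz$, we get the operator $\psi_t = D_t^{-1} (y + tz) D_t$, which is given by
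\[
    \psi_t(f E_i) = y f E_i + f E_{i+1} + \sum_{j \le i} t^{\,i + 1 - j} u_{ij} f E_j.
\]
This is polynomial in $t$, and $\psi_0(f E_i) = y f E_i + f E_{i+1}$.

The sum of the summands with $i \ge \nu_k$ is stable under $\psi_0$. The successive quotients of this filtration are
\[
    \bigl( B_{s_k} \otimes_K K[z]/(z^{\nu_{k+1} - \nu_k}) \bigr)(-\nu_k),
\]
and $\psi_0$ acts on them as $y \otimes 1 + 1 \otimes z$. By Proposition~\ref{pro:known}(i), this is a Lefschetz operator of weight
\[
    (e - s_k \delta) + (\nu_{k+1} - \nu_k - 1) + 2 \nu_k = e + \rho = d.
\]
The weight does not depend on $k$. Hence Lemma~\ref{lem:filtration} provides some $t \neq 0$ such that $\psi_t$, and with it multiplication by $y + tz$, is a Lefschetz operator of weight $d$.
\end{proof}

\begin{example}
Let $F = X^2 Y^2 + XYZ^2 + cZ^4$. Taking $G = X^2Y^2$, $w = xy$, and $\rho = 0$, we find $(\mu_0, \ldots, \mu_4) = (1, 0, \frac12, 0, 6c)$. The matrices $H_1$ and $H_2$ are invertible, and $H_3$ is invertible unless $c = \frac{1}{24}$. If $c \neq \frac{1}{24}$, then $A_F \cong B_0 \oplus B_1(-1) \oplus B_2(-2)$ has Hilbert function $(1,3,6,3,1)$. If $c = \frac{1}{24}$, then the last summand is missing, and the Hilbert function is $(1,3,5,3,1)$. Thus the decomposition depends on the coefficients of $F$, whereas the conclusion of Theorem~\ref{thm:hankel}(ii) does not.
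\end{example}

\begin{remark}
The idea of deducing the strong Lefschetz property from pieces with a common center of symmetry goes back to the central simple modules of Harima and Watanabe \cite{HW}. Degeneration arguments of a similar kind are used for initial ideals by Wiebe \cite{Wi}, for cohomological blow-ups in \cite{IMMSW}, and for ternary binomials in \cite{ADF}. The role of Lemma~\ref{lem:orth} is to identify the pieces for every choice of the coefficients $c_j$.
\end{remark}

\subsection{Forms supported on a line}

The \emph{support} of a form is the set of exponent vectors of its terms. Differences of such vectors lie in
\[
    \QQ^n_0 = \{ v \in \QQ^n \mid v_1 + \cdots + v_n = 0 \}.
\]
We call a non-zero vector with coordinate sum zero \emph{one-sided} if it has exactly one positive entry or exactly one negative entry. Otherwise, it has at least two entries of each sign, and we call it \emph{two-sided}.

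\begin{corollary} \label{cor:one-sided}
If the support of a form $F \neq 0$ lies on a line with a one-sided direction vector, then $A_F$ has the strong Lefschetz property.
\end{corollary}

\begin{proof}
After permuting the variables and scaling, we may assume that the direction is a primitive integer vector $(-\alpha, \delta)$, where $\alpha \in \ZZ_{\ge 0}^{n-1}$ has coordinate sum $\delta \ge 1$. Let $(a, \rho)$ be the point of the support with the smallest last coordinate. Then every point of the support is $(a - j\alpha, \rho + j\delta)$ for some integer $j \ge 0$. Put $G = X^a$ and $w = x^\alpha$. The form $w^j \circ G$ is a non-zero multiple of $X^{a - j\alpha}$ if $a - j\alpha$ has no negative entry, and it is zero otherwise. Hence $F$ is as in \eqref{eq:F}, and we conclude by Theorem~\ref{thm:hankel} and Proposition~\ref{pro:known}(ii).
\end{proof}

\section{Codimension three} \label{sec:three}

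In this section $R = K[x,y,z]$. Combining Theorem~\ref{thm:hankel} with Proposition~\ref{pro:known}(iii) gives a first class of algebras, for which no symmetry is required.

\begin{corollary} \label{cor:binary}
Let $G \in K[X,Y]$ and $w \in K[x,y]$ be arbitrary forms, where $\deg w \ge 1$. Then $A_F$ has the strong Lefschetz property for every non-zero form $F$ as in \eqref{eq:F}.
\end{corollary}

Since every non-zero vector in $\QQ^3_0$ is one-sided, Corollary~\ref{cor:one-sided} takes care of the ternary forms with a one-dimensional torus of projective symmetries. It remains to treat unipotent symmetries. They lead to polynomials in $X$ and the quadric
\[
    Q = Y^2 + XZ.
\]
We first compute the Hilbert function in the case of a single term.

\begin{lemma} \label{lem:conic}
Let $F_0 = X^a Q^N$ with $a, N \ge 0$, and put $d = a + 2N$. Then $A_{F_0}$ has the strong Lefschetz property, and
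\[
    h_{F_0}(i) = \binom{\min\{i, N\} + 2}{2} \qquad \text{for } 0 \le i \le d/2.
\]
\end{lemma}

\begin{proof}
We have $F_0 = \sum_{j=0}^N \binom{N}{j} X^{a+N-j} Z^{N-j} Y^{2j}$. This is of the form \eqref{eq:F}, with $Y$ as the distinguished variable, $G = X^{a+N} Z^N$, $w = xz$, $\delta = 2$, and $\rho = 0$. Theorem~\ref{thm:hankel}(ii) gives the first claim.

The terms of the sequence $\mu$ with odd index vanish, and
\[
    \mu_{2j} = \frac{(2j)! \, (a+N-j)!}{j! \, (a+N)!} \qquad (0 \le j \le N).
\]
For these $j$, Euler's beta integral gives
\[
    \int_{-\infty}^{\infty} t^{2j} \Bigl(1 + \frac{t^2}{4}\Bigr)^{-(a+N+3/2)} dt
    = \frac{2\sqrt{\pi}}{\Gamma(a+N+3/2)} \cdot \frac{(2j)! \, (a+N-j)!}{j!}.
\]
So the rational numbers $\mu_0, \ldots, \mu_{2N}$ are the first moments of a positive, even density on $\RR$. Therefore $H_1, \ldots, H_{N+1}$ are positive definite, and $\nu_k = k$ for $k \le N+1$. It follows that $s_k = k$ for $k \le N$. For $k > N$ we have $s_k > N$, and so $B_{s_k} = 0$. Thus Theorem~\ref{thm:hankel}(i) reads
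\[
    A_{F_0} \cong \bigoplus_{k=0}^N \bigl( K[x,z]/(x^{a+N-k+1}, z^{N-k+1}) \bigr)(-k).
\]
If $i \le d/2$, then $i - k \le a + N - k$. Hence, in degree $i$, the summand with index $k$ has dimension $\min\{i,N\} - k + 1$ if $k \le \min\{i,N\}$, and it is zero otherwise. Summing over $k$ gives the formula.
\end{proof}

\begin{proposition} \label{pro:unipotent}
If $F \in K[X, Q]$ is a non-zero form, then $A_F$ has the strong Lefschetz property.
\end{proposition}

\begin{proof}
We may write $F = \sum_{j=0}^N c_j X^{d-2j} Q^j$ with $c_N = 1$ and $2N \le d$. Consider the family
\[
    F_t = \sum_{j=0}^N c_j \, t^{2(N-j)} X^{d-2j} Q^j.
\]
Then $F_0 = X^{d-2N} Q^N$. For $t \neq 0$ we have $F_t = t^{2N-d} F(tX, Y, t^{-1} Z)$, and so $A_{F_t} \cong A_F$. By Lemmas~\ref{lem:semicont} and~\ref{lem:conic}, and because $h_{F_t}(i) \le \binom{i+2}{2}$, it suffices to show that $h_{F_t}(i) \le \binom{N+2}{2}$ for all $t$ and $i$.

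Assign the weights $0, 1, 2$ to $x, y, z$ and to $X, Y, Z$, respectively. Every term of $F_t$ has weight at most $2N$. The number $h_{F_t}(i)$ is the rank of the matrix $(\varphi_{F_t}(uv))$, where $u$ and $v$ run through the monomials of degrees $i$ and $d-i$. An entry vanishes if $u$ has weight at least $N$ and $v$ has weight at least $N+1$. So the rank is at most the number of $u$ of weight at most $N-1$ plus the number of $v$ of weight at most $N$. In a given degree, there are at most $\lfloor l/2 \rfloor + 1$ monomials of weight $l$. Therefore
\[
    h_{F_t}(i) \le \sum_{l=0}^N \Bigl( \Bigl\lfloor \frac{l-1}{2} \Bigr\rfloor + 1 + \Bigl\lfloor \frac{l}{2} \Bigr\rfloor + 1 \Bigr) = \sum_{l=0}^N (l+1) = \binom{N+2}{2}. \qedhere
\]
\end{proof}

We are ready for the main result of this section. The reduction to two normal forms in its proof is classical; compare the description of plane curves with infinite stabilizer by Aluffi and Faber \cite{AF}.

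\begin{theorem} \label{thm:codim-three}
Let $A$ be a standard graded Artinian Gorenstein $K$-algebra of codimension three. If the group of graded automorphisms of $A$ is infinite modulo scalars, then $A$ has the strong Lefschetz property.
\end{theorem}

\begin{proof}
Write $A = A_F$ with $F \in K[X,Y,Z]$. The graded automorphisms of $A$ correspond to the linear substitutions that preserve the line $KF$. By assumption, this algebraic group has dimension at least two. So its Lie algebra contains a non-scalar endomorphism $D$ of the space of linear forms. Extending $D$ to a derivation, we have $DF \in KF$. Let $D = D_s + D_n$ be the Jordan decomposition. It induces the Jordan decomposition on forms of any fixed degree, and thus $D_s F \in KF$ and $D_n F = 0$.

First, suppose $D_s$ is not a scalar. Choose coordinates in which it is diagonal, with eigenvalues $\lambda_1, \lambda_2, \lambda_3$. Both $a_1 + a_2 + a_3$ and $\lambda_1 a_1 + \lambda_2 a_2 + \lambda_3 a_3$ are constant on the support of $F$, and these linear functions are independent. Hence the support lies on a line, and Corollary~\ref{cor:one-sided} applies.

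Second, suppose $D_s$ is a scalar. Then $D_n \neq 0$, and in suitable coordinates
\[
    D_n = X \frac{\partial}{\partial Y} \qquad \text{or} \qquad D_n = X \frac{\partial}{\partial Y} - 2Y \frac{\partial}{\partial Z}.
\]
In the former case $F$ does not involve $Y$, which is impossible in codimension three. In the latter case $D_n X = D_n Q = 0$. So $D_n$ acts on $K[X^{\pm 1}, Y, Z] = K[X^{\pm 1}, Q][Y]$ as $X$ times the derivative with respect to $Y$, and its kernel is $K[X^{\pm 1}, Q]$. Therefore $F = \sum_{j=0}^N c_j X^{d-2j} Q^j$ with $c_N \neq 0$. Since $c_N X^{d-2N} Y^{2N}$ is a term of $F$, we get $2N \le d$. Thus $F \in K[X,Q]$, and we conclude by Proposition~\ref{pro:unipotent}.
\end{proof}

\begin{remark}
By the criterion in \cite[Theorem 3.1]{MW}, the theorem says that no higher Hessian of a plane curve with infinite stabilizer in $\mathrm{PGL}_3$ vanishes identically. The curve need not be reduced or irreducible.

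The theorem applies whenever the defining ideal of $A$ is homogeneous for a second grading that is not a multiple of the standard one. This is the case if $F$ is a binomial, so we recover the result on the strong Lefschetz property in \cite{ADF}. It is also the case for the ideals studied in \cite{Gu, MT1, MT2}, which are generated by monomials and one binomial.
\end{remark}

\section{Torus actions} \label{sec:tori}

We return to an arbitrary number of variables. Let $V$ be a subspace of $\QQ^n_0$. The support of $F$ lies in a translate of $V$ if and only if $\Ann F$ is homogeneous for the grading by $\ZZ^n/(V \cap \ZZ^n)$. Equivalently, $\Ann F$ is stable under the corresponding torus of diagonal matrices, which contains the scalars and has dimension $n - \dim V$. We say that $V$ \emph{forces} a property if $A_F$ has this property for all such forms $F \neq 0$.

\subsection{Two-sided directions}

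Our first construction extends an example in four variables \cite[Example 3.5]{ADF} to almost all two-sided directions.

\begin{proposition} \label{pro:binomial-fail}
Let $\alpha_1 \ge \cdots \ge \alpha_r$ and $\beta_1 \ge \cdots \ge \beta_s$ be positive integers, where $r, s \ge 2$ and both sequences have sum $\delta$. If $\alpha_r + \beta_s < \delta$, then there are infinitely many monomials $g$ such that the algebra defined by
\[
    F = g \, (X_1^{\alpha_1} \cdots X_r^{\alpha_r} - Y_1^{\beta_1} \cdots Y_s^{\beta_s})
\]
does not have the weak Lefschetz property.
\end{proposition}

\begin{proof}
For non-negative integers $a, p, q$ to be chosen below, let
\[
    g = X_1^p \, Y_1^q \, (X_2 \cdots X_{r-1} Y_2 \cdots Y_{s-1})^a.
\]
Put $c = (r+s-4) a$, so that $F$ has degree $d = p + q + c + \delta$. Write $F = G_1 X_r^{\alpha_r} - G_2 Y_s^{\beta_s}$. The monomials $G_1$ and $G_2$ do not involve $X_r$ or $Y_s$, and their greatest common divisor is $G_0 = g$.

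Suppose $f \circ F = 0$, and let $f_0$ be obtained from $f$ by setting $x_r = y_s = 0$. The coefficients of $X_r^{\alpha_r}$ and $Y_s^{\beta_s}$ in $f \circ F$ are $f_0 \circ G_1$ and $-f_0 \circ G_2$. Hence $B = R/(\Ann G_1 \cap \Ann G_2)$ is a quotient of $A_F$. A basis of $B$ is indexed by the monomials that divide $G_1$ or $G_2$. So the Hilbert function of $B$ is
\[
    h_B = h_{G_1} + h_{G_2} - h_{G_0}.
\]

For $k = 0, 1, 2$, write $G_k = X_1^{p + p_k} Y_1^{q + q_k} G_k'$, where $G_k'$ involves neither $X_1$ nor $Y_1$. Then
\[
    \begin{array}{c|ccc}
        k & p_k & q_k & \deg G_k' \\ \hline
        0 & 0 & 0 & c \\
        1 & \alpha_1 & 0 & c + \delta - \alpha_1 - \alpha_r \\
        2 & 0 & \beta_1 & c + \delta - \beta_1 - \beta_s
    \end{array}
\]
The series $(1 - T) \sum_j h_{G_k}(j) T^j$ equals
\[
    \frac{(1 - T^{p + p_k + 1})(1 - T^{q + q_k + 1})}{1 - T} \sum_{u \mid G_k'} T^{\deg u}.
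\]
Let $[P]$ be $1$ if the statement $P$ is true and $0$ otherwise. For $\deg G_k' \le i \le p + q$, the coefficient of $T^{i+1}$ in the above series is
\begin{equation} \label{eq:diff}
    h_{G_k}(i+1) - h_{G_k}(i) = \sum_{u \mid G_k'} \bigl( 1 - [\, i \ge \deg u + p + p_k \,] - [\, i \ge \deg u + q + q_k \,] \bigr).
\end{equation}

Now fix an integer $t$, and take $p$ and $q$ with $p - q = c + \delta - 1 - 2t$. Then $d = 2i+1$ for $i = p + t$, and $i - q = c + \delta - 1 - t$. If $p$ and $q$ are large enough, then \eqref{eq:diff} applies to this $i$, and its right-hand side becomes
\[
    D_k(t) = \sum_{u \mid G_k'} \bigl( [\, t < \deg u + p_k \,] - [\, t < c + \delta - \deg u - q_k \,] \bigr).
\]
This number depends on $a$ and $t$, but not on $p$ and $q$. It is zero for almost all $t$. Let $N_k$ be the number of monomials dividing $G_k'$. Their average degree is $\frac12 \deg G_k'$, and so
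\[
    \sum_{t \in \ZZ} D_k(t) = \sum_{u \mid G_k'} (2 \deg u + p_k + q_k - c - \delta) = N_k \, (\deg G_k' + p_k + q_k - c - \delta).
\]
Using the table, we obtain
\[
    \sum_{t \in \ZZ} \bigl( D_1(t) + D_2(t) - D_0(t) \bigr) = \delta N_0 - \alpha_r N_1 - \beta_s N_2.
\]
The quotients $N_1/N_0$ and $N_2/N_0$ tend to $1$ as $a$ grows. Since $\alpha_r + \beta_s < \delta$, we can fix $a$ such that the sum is positive. Then $D_1(t) + D_2(t) - D_0(t) > 0$ for some $t$. For this $t$ and all large $p, q$ as above, we get $h_B(i+1) > h_B(i)$. Lemma~\ref{lem:quotient} completes the argument.
\end{proof}

Observe that $\alpha_r \le \delta/r$ and $\beta_s \le \delta/s$. Thus the hypothesis $\alpha_r + \beta_s < \delta$ fails only if $r = s = 2$ and all four exponents are equal. For this direction we use a trinomial.

\begin{proposition} \label{pro:trinomial}
Let
\[
    F = X_1 Y_1 \, (X_1^2 X_2^2 + X_1 X_2 Y_1 Y_2 + Y_1^2 Y_2^2).
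\]
Then $A_F$ does not have the strong Lefschetz property. If $Z$ is a further variable, then $A_{FZ}$ does not have the weak Lefschetz property.
\end{proposition}

\begin{proof}
The ideal $\Ann F$ is homogeneous for the grading by $\ZZ^4/\ZZ(1,1,-1,-1)$, where the variables are ordered as $x_1, x_2, y_1, y_2$. The ten quadratic monomials have different degrees in this grading, except for $x_1 x_2$ and $y_1 y_2$. None of them annihilates $F$, and the forms
\[
    x_1 x_2 \circ F = 6 X_1^2 X_2 Y_1 + 2 X_1 Y_1^2 Y_2, \qquad y_1 y_2 \circ F = 2 X_1^2 X_2 Y_1 + 6 X_1 Y_1^2 Y_2
\]
are independent. Hence $h_F(2) = 10$.

Let $\ell = p x_1 + q y_1 + p' x_2 + q' y_2$ be any linear form, and consider the matrix of the form $(f,g) \mapsto \varphi_F(\ell^2 f g)$ on $[R]_2$. Group the quadratic monomials by their degree $j$ in $x_2, y_2$. The groups for $j = 0, 1, 2$ have sizes $3, 4, 3$. Every term of $F$ has degree two in $X_2, Y_2$, so the block indexed by $(j, j')$ vanishes if $j + j' > 2$. The matrix is therefore block anti-triangular with square blocks on the anti-diagonal.

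The only monomials on which $\varphi_F$ does not vanish are $x_1^3 y_1 x_2^2$, $x_1^2 y_1^2 x_2 y_2$, and $x_1 y_1^3 y_2^2$, with values $12$, $4$, and $12$. Thus, in the basis $x_1 x_2,\ y_1 x_2,\ x_1 y_2,\ y_1 y_2$, the middle block is
\[
    4 \begin{pmatrix}
        6pq & 3p^2 & q^2 & 2pq \\
        3p^2 & 0 & 2pq & p^2 \\
        q^2 & 2pq & 0 & 3q^2 \\
        2pq & p^2 & 3q^2 & 6pq
    \end{pmatrix}.
\]
It annihilates the vector $(pq, -2q^2, -2p^2, pq)$, so it is singular for all $p$ and $q$. It follows that $\times \ell^2 : [A_F]_2 \to [A_F]_4$ is never bijective.

The algebra $A_{FZ} = A_F \otimes_K K[z]/(z^2)$ has socle degree $7$. Its quotient by a general linear form is isomorphic to $A_F/(\ell^2)$ for some $\ell$, and we have just seen that this is not zero in degree $4$. Since $h_{FZ}(3) = h_{FZ}(4)$, the weak Lefschetz property fails.
\end{proof}

\subsection{The classification}

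We call $V \subset \QQ^n_0$ a \emph{ternary plane} if it consists of all the vectors in $\QQ^n_0$ that vanish outside three fixed coordinates. The corresponding forms are the products of an arbitrary ternary form and a monomial in the other variables. By Proposition~\ref{pro:known}, a ternary plane forces the strong Lefschetz property if and only if all Gorenstein algebras of codimension three have it. The following result decides all other cases.

\begin{theorem} \label{thm:tori}
Let $V \neq 0$ be a subspace of $\QQ^n_0$ that is not a ternary plane. Then the following conditions are equivalent:
\begin{enumerate}
    \item[(i)] $V$ forces the strong Lefschetz property.
    \item[(ii)] $V$ is spanned by one vector, and this vector has exactly one positive entry or exactly one negative entry.
\end{enumerate}
Unless $n = 4$ and $V$ is spanned by a permutation of $(1,1,-1,-1)$, they are also equivalent to:
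\begin{enumerate}
    \item[(iii)] $V$ forces the weak Lefschetz property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:one-sided}, (ii) implies (i), and clearly (i) implies (iii). So assume (ii) does not hold.

First, suppose $V$ is spanned by a two-sided vector $v$. If $v$ is not proportional to a permutation of $(1,1,-1,-1,0,\ldots,0)$, then Proposition~\ref{pro:binomial-fail} shows that (i) and (iii) fail. Otherwise, Proposition~\ref{pro:trinomial} shows that (i) fails, and that (iii) fails if $n \ge 5$.

Second, suppose $\dim V \ge 2$. We claim that the real span $V_\RR$ contains a two-sided vector. Since being two-sided is an open condition, $V$ then contains infinitely many pairwise non-proportional two-sided vectors. Proposition~\ref{pro:binomial-fail} applies to all but finitely many of them, and so (i) and (iii) fail.

Assume the claim is false. Discard the coordinates that vanish on $V$. At least four coordinates remain because $V$ is not a ternary plane. Choose $v \in V_\RR$ without zero entries, and join $v$ to $-v$ by a half circle in $V_\RR \setminus \{0\}$. All but finitely many points of this arc have no zero entry. Each such point has either exactly one negative entry or exactly one positive entry, but not both, and the two end points are of different kinds. Let $u$ be a point of the arc where the kind changes. There are indices $i$ and $j$ with $u_i < 0 < u_j$, and these signs persist near $u$. Hence all the other entries are positive on one side of $u$ and negative on the other side. So they vanish at $u$, and $u_j = -u_i$. Now take a point of the arc at which these other entries are positive, and add a multiple of $u$ to make its entries with indices $i$ and $j$ equal. Both are then negative, as the coordinate sum is zero. The resulting vector is two-sided, a contradiction.
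\end{proof}

For binomials, Corollary~\ref{cor:one-sided} and Proposition~\ref{pro:binomial-fail} give the following statement.

\begin{corollary} \label{cor:binomial}
Let $m_1$ and $m_2$ be coprime monomials of the same positive degree, in any number of variables.
\begin{enumerate}
    \item[(i)] If $m_1$ or $m_2$ is a power of a variable, then $A_{g(m_1 - m_2)}$ has the strong Lefschetz property for every monomial $g$.
    \item[(ii)] Suppose neither is a power of a variable, and $(m_1, m_2)$ is not of the form $((X_1 X_2)^k, (X_3 X_4)^k)$ up to renaming the variables. Then $A_{g(m_1 - m_2)}$ fails to have the weak Lefschetz property for infinitely many monomials $g$.
\end{enumerate}
\end{corollary}

\begin{remark}
Several cases of part (i) were known. The case of three variables is in \cite{ADF}, and it is extended in \cite{ADM} to the situation where $m_1 - m_2$ involves at most three variables. The latter paper also proves the weak Lefschetz property when $m_1$ and $g$ are both powers of variables. Di Gennaro and Mir\'o-Roig \cite{DM} treat the complete intersections with a binomial dual generator.
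\end{remark}

The direction $(1,1,-1,-1)$ is an exception both in Theorem~\ref{thm:tori}(iii) and in Corollary~\ref{cor:binomial}(ii). Our counterexample in this direction is not a binomial, and it concerns $\ell^2$ rather than $\ell$. We leave this case as a question.

\begin{question}
Let $F$ be a form in four variables whose support lies on a line of direction $(1,1,-1,-1)$. Does $A_F$ have the weak Lefschetz property? Does it have the strong Lefschetz property if $F$ is a binomial?
\end{question}

\end{document}
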